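\documentclass[english]{smfart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{hypothese}[defin]{Hypothesis}
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}

\begin{document}

\title{On the Newton stratification of the Pappas-Rapoport models}
\author{Claude}
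\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The special fiber of a PEL Shimura variety is a moduli space of abelian varieties in characteristic $p$, and their Newton polygons cut it into locally closed strata. The polygon rises under specialization, and Grothendieck's conjecture predicts that nothing else restricts the closures of the strata. Oort proved this for the Siegel space \cite{Oo}. For data unramified at $p$, Wedhorn showed that the lowest stratum, the $\mu$-ordinary locus, is dense \cite{Wed}. Hamacher \cite{Ham} then obtained all the closure relations, together with the dimension formula predicted by Chai \cite{Ch}.

For ramified data one can use the splitting models of Pappas and Rapoport \cite{PR}. Bijakowski and Hernandez \cite{BH} sort the primes above $p$ into four classes (C), (AL), (AU), (AR), the last one consisting of the primes that ramify in the CM extension. Their main theorem says that the $\mu$-ordinary locus is dense if the class (AR) is empty. Shen and Zheng gave a second proof \cite{SZ}; see \cite{HN,KMS} for density results on other models. Still outside case (AR), van den Hove \cite{vdH} studied the basic stratum and the affine Deligne-Lusztig varieties attached to splitting models. In case (AR), the sequel \cite{BH2} describes the irreducible components, mainly for odd $p$, and observes that density fails.

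In this article we consider all the Newton strata, and primes of all four classes. Let $X$ be the geometric special fiber of the model of \cite{BH}, and $X^\nu$ the locus where the Newton polygons are $\nu=(\nu_\pi)_\pi$. In section \ref{polygons} we define \emph{admissible} polygons by the usual conditions of symmetry and integrality. We write $\ell(\nu)$ for the number of lattice points lying on or above the Pappas-Rapoport polygon $\PR$ and strictly below $\nu$. A prime in case (AR) is called \emph{definite} if all the signatures attached to it are $(0,n)$ or $(n,0)$. Our first result is Grothendieck's conjecture.

\begin{theor}\label{A}
Let $p$ be any prime, and assume that every prime in case (AR) is definite. Then $X^\nu$ is non-empty if and only if $\nu$ is admissible. In that case it is pure of codimension $\ell(\nu)$, and
\[\overline{X^\nu}=\coprod_{\nu'\geq\nu}X^{\nu'}.\]
\end{theor}

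The theorem of \cite{BH} is the closure relation for $\nu=\PR$. The hypothesis above is optimal, including for $p=2$.

\begin{theor}\label{B}
For any $p$, the following are equivalent:
\begin{enumerate}
\item the $\mu$-ordinary locus is dense;
\item the generalised Rapoport locus is dense;
\item $\overline{X^\nu}=\coprod_{\nu'\geq\nu}X^{\nu'}$ for every admissible $\nu$;
\item every prime in case (AR) is definite.
\end{enumerate}
\end{theor}

We then remove the hypothesis on the primes, for odd $p$. For a choice $\gamma$ of Hodge types at the primes in case (AR), let $X_\gamma$ be the corresponding Hodge stratum. The density theorem takes the following form.

\begin{theor}\label{C}
Let $p$ be odd. Then $X$ is equidimensional, and every $X_\gamma$ is non-empty and pure of dimension $\dim X$. On a dense open subset of $X$ one has $\Newt=\PR$ at the primes outside case (AR), and $\Newt(i)=\Hdg(i)$ for all integers $i\neq n/2$ at the primes in case (AR).
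\end{theor}

Our main result gives the dimension of every stratum. Here $|\gamma_\pi|$ is the Hodge polygon of the Hodge type $\gamma_\pi$.

\begin{theor}\label{D}
Let $p$ be odd. If $X^\nu$ is non-empty, then $\nu$ is admissible and
\[\dim X-\dim X^\nu=\ell(\nu)-\sum_{\pi\ \mathrm{in\ case\ (AR)}}\ \max_{|\gamma_\pi|\leq\nu_\pi}\ell(|\gamma_\pi|).\]
Conversely, an admissible $\nu$ occurs if, at each prime in case (AR) with $n$ even, $\nu_\pi$ has no vertex at $n/2$.
\end{theor}

A vertex at $n/2$ is subject to a parity condition, given in Proposition \ref{nonempty}. When $p=2$ and some prime in case (AR) is indefinite, we only prove Theorem \ref{B}; the dimensions of the strata are not determined here.

The proofs compare $X^\nu$ with a subvariety of the local model. The position of the Hodge filtration relative to a fixed flag is a lattice path. Over a finite field, the Newton polygon of a random crystal has the same distribution as the convex hull of this path. This bounds $\dim X^\nu$ without using affine Deligne-Lusztig varieties. The argument is inspired by the truncated traces of Clozel \cite{Cl}, which Kret \cite{Kr} expressed through lattice paths in the unramified case, and by Kottwitz's use of the convex hull in \cite{Ko2}. The passage from dimension bounds to closure relations by purity is Viehmann's method \cite[\S5]{Vi}.

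\section{Pappas-Rapoport models, polygons and local models}

\subsection{The model}

We fix a PEL Shimura datum and a prime $p$ as in \cite[\S2]{BH}. Thus the algebra is a product of matrix algebras over fields at $p$, there is no factor of type D, and the lattice is self-dual at $p$. Put $k=\overline{\FF}_p$ and $W=W(k)$, with Frobenius $\sigma$.

By Morita equivalence, the $p$-divisible group of the universal abelian scheme over $X$ amounts to one $p$-divisible $\cO_L$-module $G_\pi$ for each prime $\pi$ in a finite set $\mathcal P$. Here $L/\QQ_p$ is a finite extension depending on $\pi$. We write $\cO=\cO_L$, $e$ and $f$ for the ramification index and residual degree of $L$, $n$ for the $\cO$-height of $G_\pi$, and $\pi$ for a uniformiser. The letter $\tau$ runs over the $f$ embeddings of the maximal unramified subfield of $L$, and $\cO_\tau=\cO\otimes_\tau W$.

Except in case (AL), $G_\pi$ is polarised. The Rosati involution $a\mapsto\bar a$ has fixed field $L^+$, and $L/L^+$ is trivial, unramified quadratic or ramified quadratic in cases (C), (AU), (AR) respectively.

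A point of $X$ also carries a Pappas-Rapoport datum. It consists of filtrations
\[0=\omega_\tau^{[0]}\subset\dots\subset\omega_\tau^{[e]}=\omega_\tau\subset H^1_{dR}(G_\pi)_\tau\]
by local direct factors, whose graded pieces are killed by $\pi$ and have ranks $d_{\tau,j}$ given by the signatures. The polarisation imposes the following conditions.
\begin{itemize}
\item Case (C): $\omega_\tau^{[j]}/\omega_\tau^{[j-1]}$ is Lagrangian in $\pi^{-1}\omega_\tau^{[j-1]}/\omega_\tau^{[j-1]}$.
\item Case (AU): the datum at $\bar\tau$ is dual to the datum at $\tau$. In particular $\omega_{\bar\tau}=\omega_\tau^\perp$ and $d_{\bar\tau,j}=n-d_{\tau,j}$.
\item Case (AR): $\omega_\tau=\omega_\tau^\perp$. As in \cite{BH}, there is no condition on the other steps. The multiset $(d_{\tau,j})_j$ is stable under $d\mapsto n-d$.
\end{itemize}

Dieudonn\'e modules are contravariant, so that $\omega=VM/pM$. In the polarised cases the pairing on $M$ is the trace of $\delta h$, where $\delta$ generates the inverse different and $\bar\delta=-\delta$ in the unitary cases \cite[\S4.1]{BH}. The form $h$ is perfect with values in $\cO\otimes W$. It is alternating in case (C) and hermitian otherwise, and $h(Fx,Fy)=p\,\sigma h(x,y)$.

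At a definite prime, each $\omega_\tau^{[j]}$ is forced to be the kernel of a power of $\pi$, and $VM=\pi^{e/2}M$. Hence $G_\pi$ deforms uniquely in characteristic $p$, and all its polygons are straight lines. \emph{We remove these primes from $\mathcal P$. From now on, a prime in case (AR) is indefinite.}

\begin{lemm}\label{isog}
Let $x\in X(k)$. For each $\pi$, let $M'\subset M_x[1/p]$ be an $\cO\otimes W$-lattice stable under $F$ and $V$, self-dual in the polarised cases, with a Pappas-Rapoport datum on $VM'/pM'$. Then these data come from a point of $X$.
\end{lemm}

\begin{proof}
The lattices define a $p$-power quasi-isogeny from the abelian variety of $x$. We transport the action, the polarisation and the level structure along it.
\end{proof}

We call $x$ \emph{basic} if all its groups $G_\pi$ are isoclinic.

\begin{lemm}\label{basic}
The scheme $X$ has a basic point.
\end{lemm}

\begin{proof}
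We recall the standard argument (see \cite[\S1]{KMS}). By weak approximation, the group of the Shimura datum has a maximal torus which is elliptic at $\infty$ and at $p$. A special point attached to it has potentially good reduction, and gives a point of $X$. The commutant of the torus provides an \'etale $L$-algebra of degree $n$ acting on $G_\pi$ up to isogeny. Each field factor cuts out an isoclinic summand. By ellipticity there is only one factor in case (AL). In the other cases each factor is stable under the involution, so each summand has slope $1/2$.
\end{proof}

\subsection{Polygons}\label{polygons}

A \emph{path} is a real function on $\{0,\dots,n\}$ vanishing at $0$, and a \emph{polygon} is a convex path. We write $\conv(\eta)$ for the largest polygon below the path $\eta$. Normalize the valuation by $v(\pi)=1$.

The polygon $\Newt$ has as slopes those of $F^f$ on $M_\tau$. If $\omega_\tau\simeq\bigoplus_i k[\pi]/\pi^{a_i}$, the polygon $\Hdg_\tau$ has slopes $a_1,\dots,a_n$. Finally $\PR_\tau(i)=\sum_j\max(0,i-n+d_{\tau,j})$. We put $\Hdg=\sum_\tau\Hdg_\tau$ and $\PR=\sum_\tau\PR_\tau$. These are $ef$ times the polygons of \cite{BH}. They have the same end points, and
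\[\Newt\geq\Hdg\geq\PR.\]
The $\mu$-ordinary locus is defined by $\Newt=\PR$, and the generalised Rapoport locus by $\Hdg=\PR$. In the polarised cases the three polygons are \emph{symmetric}: $\nu(n-i)=\nu(i)+ef(n/2-i)$.

Put $m=\lfloor n/2\rfloor$. Let $I=\{1,\dots,n-1\}$ in case (AL), and $I=\{1,\dots,m\}$ otherwise. For $i\in I$ put $s_i=1$, except that $s_{n/2}=2$ in case (AU) with $n$ even.

\begin{defin}
A \emph{lattice point} is a point $(i,\PR(i)+as_i)$ with $i\in I$ and $a\in\ZZ_{\geq0}$. A polygon $\nu\geq\PR$ with the same end points is \emph{admissible} if it is symmetric in the polarised cases, and if its vertices with abscissa in $I$ are lattice points. We let $R(\nu)$ be the set of lattice points strictly below $\nu$, and
\[\ell(\nu)=\#R(\nu)=\sum_{i\in I}\left\lceil\frac{\nu(i)-\PR(i)}{s_i}\right\rceil.\]
\end{defin}

For admissible polygons, $\nu\leq\nu'$ if and only if $R(\nu)\subset R(\nu')$. Indeed, the inclusion puts every vertex of $\nu'$ on or above $\nu$.

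\begin{defin}
In case (AR), a \emph{Hodge type} is a family $\gamma=(\gamma_\tau)$ of polygons $\gamma_\tau\geq\PR_\tau$ with integer slopes, such that $\gamma_\tau(n-i)=\gamma_\tau(i)+e(n/2-i)$. We put $|\gamma|=\sum_\tau\gamma_\tau$ and, for admissible $\nu$,
\[c(\nu)=\ell(\nu)-\max_{|\gamma|\leq\nu}\ell(|\gamma|).\]
In the other cases we put $c(\nu)=\ell(\nu)$.
\end{defin}

For tuples indexed by primes, inequalities are taken componentwise, $R$ is the disjoint union, and $\ell$ and $c$ are the sums.

\subsection{The local model}\label{local}

Let $\Lambda=\cO^n$, with basis $e_1,\dots,e_n$, and let $\Lambda_i$ be the span of $e_1,\dots,e_i$. In the polarised cases we give $\Lambda$ the antidiagonal form with $h(e_i,e_{n+1-i})=1$ for $2i\leq n+1$. Let $\cG$ be the $\ZZ_p$-group of $\cO$-linear automorphisms of $\Lambda$ which, in the polarised cases, preserve $h$ up to a unit of $\cO_{L^+}\otimes(-)$. Its generic fiber is connected, reductive and quasi-split, and the flag $(\Lambda_i)$ defines a Borel subgroup.

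Let $\cM_\pi$ be the projective scheme of Pappas-Rapoport data in $\Lambda/p\Lambda$. It is defined over a finite field $\FF_q$ containing all the residue fields. Put $\cM=\prod_\pi\cM_\pi$, and write $\cG$ also for the product of the groups.

\begin{hypothese}\label{hyp}
Either $p$ is odd, or no prime is in case (AR).
\end{hypothese}

Under this hypothesis $\cG$ is smooth, and every module of rank $n$ with a perfect form of the same kind is \'etale locally isomorphic to $\Lambda$. The trivialisations of $H^1_{dR}$ then give the local model diagram
\[X\longleftarrow\widetilde X\longrightarrow\cM_k.\]
The left arrow is a $\cG_k$-torsor. The right arrow is equivariant, and smooth of the same relative dimension (\cite[Ch.~3]{RZ}, \cite[\S15]{PR}; see also \cite[\S2.7]{BH}). Outside case (AR), $\cM_\pi$ is a tower of Grassmannians or of Lagrangian Grassmannians.

\section{The Hodge stratification in case (AR)}

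In this section $\pi$ is in case (AR). Since $k$ is algebraically closed, every unit of $\cO_\tau$ fixed by the involution is a norm \cite[Ch.~V]{Se}. We can thus fix $\theta\in\cO\otimes W$ with $\theta\bar\theta=p$.

\subsection{Failure of density}

Here $p$ is arbitrary.

\begin{lemm}\label{isoclinic}
Let $D$ be an isoclinic isocrystal with $\cO$-action and hermitian polarisation $h$. Then $D=D_0\otimes W[1/p]$ and $F=\theta\sigma$, for a hermitian space $D_0$ over $L$. Moreover $D$ contains a lattice $M$ with an orthonormal basis such that $FM=VM=\pi^{e/2}M$.
\end{lemm}

\begin{proof}
The operator $\theta^{-1}F$ is a semilinear isometry of slope $0$. Let $D_0$ be its space of invariants. As $L/L^+$ is ramified, $D_0$ has an orthogonal basis whose norms are units. Take for $M$ its span over $\cO\otimes W$.
\end{proof}

Fix $\tau$, and put $\Delta_\tau=\frac12\sum_jd_{\tau,j}(n-d_{\tau,j})$. Let $\mathcal F$ be the variety of Pappas-Rapoport filtrations in $(\cO_\tau/p)^n$, with no isotropy condition. Let $\gamma$ be a polygon with integer slopes $a_i\in[0,e]$ and the same end points as $\PR_\tau$. The submodules $\omega$ of type $\gamma$ form an orbit of dimension $\sum_{i<j}|a_i-a_j|$. By \cite{Sp} (see also \cite{Hai}), the fibers of $\mathcal F$ over this orbit are non-empty exactly when $\gamma\geq\PR_\tau$. They are then pure of dimension $\Delta_\tau-\frac12\sum_{i<j}|a_i-a_j|$. So the stratum $\mathcal F_\gamma$ is pure of dimension
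\begin{equation}\label{spalt}
\Delta_\tau+\tfrac12\sum_{i<j}|a_i-a_j|.
\end{equation}

The reductions modulo $p$ of hermitian matrices over $\cO_\tau$ form an affine space over $k$. Let $\mathcal Q$ be the open subset of invertible matrices. Let $\cN\subset\mathcal Q\times\mathcal F$ be the reduced subscheme where $h(\omega,\omega)=0$.

\begin{lemm}\label{gram}
For $\gamma\geq\PR_\tau$, the stratum $\cN_\gamma$ is non-empty if and only if the slopes of $\gamma$ are stable under $a\mapsto e-a$. It is then pure of dimension $\dim\mathcal Q+\Delta_\tau$.
\end{lemm}

\begin{proof}
The condition is necessary because $\omega=\omega^\perp$ is dual to $(\cO_\tau/p)^n/\omega$. Assume it holds. At a point of $\mathcal F_\gamma$, choose a basis $(f_i)$ such that $\omega$ is spanned by the $\pi^{e/2-b_i}f_i$, where $b_i=a_i-e/2$. Isotropy means $v(h_{ij})\geq b_i+b_j$. This is $\max(0,b_i+b_j)$ linear conditions for each $i<j$. It is $\max(0,b_i)$ conditions for $i=j$, because $h_{ii}$ comes from the fixed ring of the involution. As $(b_i)$ is stable under $b\mapsto-b$, the total is
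\[\tfrac12\sum_{i,j}\max(0,b_i+b_j)=\tfrac12\sum_{i,j}\max(0,b_i-b_j)=\tfrac12\sum_{i<j}|a_i-a_j|.\]
So $\cN_\gamma$ is open in a vector bundle over $\mathcal F_\gamma$. It meets each fiber, as the antidiagonal matrix shows. We conclude by \eqref{spalt}.
\end{proof}

\begin{prop}\label{notdense}
If some prime is in case (AR), the generalised Rapoport locus is not dense.
\end{prop}

\begin{proof}
As $\pi$ is indefinite, we can choose $\tau$ such that $\PR_\tau$ differs from the straight line $\gamma_0$. We have $\cN_{\gamma_0}=\mathcal Q\times\mathcal F_{\gamma_0}$. By Lemma \ref{gram}, the boundary of $\cN_{\PR_\tau}$ has smaller dimension than $\cN_{\gamma_0}$. So there is a point $(h,\omega^{[\bullet]})\in\cN_{\gamma_0}$ outside $\overline{\cN_{\PR_\tau}}$, and we may assume that the leading principal minors of $h$ are units. Then $h$ is diagonalisable, hence has an orthonormal basis.

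By Lemmas \ref{basic}, \ref{isoclinic} and \ref{isog}, there is $x\in X(k)$ whose module $H^1_{dR,\tau}$, with its form and filtration, is isomorphic to $(h,\omega^{[\bullet]})$. Extending this trivialisation gives a morphism from a reduced neighbourhood of $x$ to $\cN$. The preimage of the complement of $\overline{\cN_{\PR_\tau}}$ is a non-empty open set disjoint from the generalised Rapoport locus.
\end{proof}

\subsection{The Hodge strata for odd $p$}\label{odd}

Let $p$ be odd, and choose $\bar\pi=-\pi$. For $z\in\ZZ^m$ put $S_i(z)=z_1+\dots+z_i$ and
\[t_z=\diag(\pi^{z_1},\dots,\pi^{z_m},(1),\bar\pi^{-z_m},\dots,\bar\pi^{-z_1}).\]
The formula $\gamma_\tau(i)=ei/2-S_i(\lambda_\tau)$ identifies Hodge types with families of partitions $\lambda_\tau\in\ZZ^m$ such that $S_i(\lambda_\tau)\leq S_i(\mu_\tau)$ for all $i$. Here $\mu_\tau$ corresponds to $\PR_\tau$.

We have $\cM_\pi=\prod_\tau\cM_\tau$. At a point of $\cM_\tau$, the preimage of $\omega$ in $\Lambda_\tau=\cO_\tau^n$ is $\pi^{e/2}\Lambda'$ for a self-dual lattice $\Lambda'$. By the Cartan decomposition, the lattices $\Lambda'$ of type $\lambda$ form the orbit of $t_\lambda\Lambda_\tau$ under the isometry group of $\Lambda_\tau$. The same is true over finite residue fields.

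On a hyperbolic plane with basis $u,u'$ and $h(u,u')=1$, we will use the following isometries, for $a\geq1$ and $t=\bar t$:
\begin{equation}\label{ga}
g_a(t):\qquad u\longmapsto t\pi^{-a}u+\pi^{a-1}u',\qquad u'\longmapsto\bar\pi^{1-a}u.
\end{equation}
The elementary divisors of $g_a(t)$ have valuations $\pm a$ if $t$ is a unit, and $\pm(a-1)$ if $t=0$.

\begin{prop}\label{hodge}
Assume Hypothesis \ref{hyp}. For every choice $\gamma$ of Hodge types at the primes in case (AR), the strata $\cM_\gamma$ and $X_\gamma$ are non-empty and pure of dimension $\dim\cM=\dim X$.
\end{prop}

\begin{proof}
For odd $p$ the group $\GL_n(\cO_\tau/p)$ is transitive on $\mathcal Q$. So $\cN\to\mathcal Q$ is a homogeneous fibration with fiber $\cM_\tau$, up to nilpotents. By Lemma \ref{gram}, each $\cM_{\tau,\gamma_\tau}$ is non-empty and pure of dimension $\Delta_\tau$. The local model diagram gives the dimensions.

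It remains to see that $X_\gamma\neq\emptyset$. The lattices $\Lambda'$ coming from $\overline{\cM_{\tau,\gamma_\tau}}$ form a closed union of orbits, by properness. By \eqref{ga}, we stay in this union when we lower a non-zero part of the partition by one. So $\overline{\cM_{\tau,\gamma_\tau}}$ contains a point with $\Lambda'=\Lambda_\tau$. Starting from a basic point, Lemmas \ref{isoclinic} and \ref{isog} show that any collection of such points comes from a point of $\widetilde X$. The image of $\widetilde X$ is open, so it meets $\cM_\gamma$.
\end{proof}

\section{Newton polygons and lattice paths}

From now on we assume Hypothesis \ref{hyp}. To $y\in\cM_\pi$ we attach the paths
\[\eta_{y,\tau}(i)=\dim\big(\omega_\tau\cap(\Lambda_i\otimes_\tau k)\big),\qquad\eta_y=\sum_\tau\eta_{y,\tau}.\]
Their values are upper semicontinuous in $y$. We have $\eta_{y,\tau}\geq\Hdg_\tau\geq\PR_\tau$, because the quotient of $\omega_\tau$ by its intersection with $\Lambda_i$ is generated by $n-i$ elements. Let $\cM^{[\nu]}\subset\cM$ be the constructible set where $\conv(\eta_y)=\nu$ at every prime. The goal of this section is the following bound.

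\begin{prop}\label{bound}
For all $\gamma$ and $\nu$ one has $\dim(X_\gamma\cap X^\nu)\leq\dim(\cM_\gamma\cap\cM^{[\nu]})$, with the convention $\dim\emptyset=-\infty$.
\end{prop}

\subsection{A formula for $p$-adic groups}

Let $G$ be a connected quasi-split reductive group over $\QQ_p$, with Borel subgroup $B=TU$. Let $\mathfrak a$ be the Galois invariant part of $X_*(T)\otimes\mathbb R$. By Langlands' lemma (see \cite{Ko2}), for $\eta\in\mathfrak a$ there is a unique antidominant $\nu=\conv(\eta)$ such that $\eta-\nu$ is a non-negative combination of the simple coroots $\alpha^\vee$ with $\langle\alpha,\nu\rangle=0$.

Let $E/\QQ_p$ be finite unramified. Let $K\subset G(E)$ be a $\sigma$-stable compact open subgroup with $G(E)=KB(E)$. For $g\in G(E)$, let $\nu(g)\in\mathfrak a$ be its antidominant Newton point \cite[\S4]{Ko1}. If $g\in KtU(E)$, let $\eta(g)\in\mathfrak a$ be the Newton point of $t$ in $T$. Both functions are locally constant on $G(E)$.

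\begin{prop}\label{law}
For every compactly supported $K$-bi-invariant function $\phi$ and every antidominant $\nu$,
\[\int_{\nu(g)=\nu}\phi(g)\,dg=\int_{\conv\eta(g)=\nu}\phi(g)\,dg.\]
\end{prop}

\begin{proof}
We argue by induction on the semisimple rank. Suppose first that $\nu$ is not central. Let $H$ be its centraliser and $P=HN$ the corresponding standard parabolic. Let $P^\nu\subset P(E)$ be the open set of elements whose image in $H$ has Newton point $\nu$ in $H$. For $b\in P^\nu$, the operator $\Ad(b)\sigma$ has slopes $\leq0$ on $\mathfrak p$ and $>0$ on $\mathfrak g/\mathfrak p$.

If $\nu(g)=\nu$, there is exactly one $x\in\Omega=G(E)/P(E)$ such that $x^{-1}g\sigma(x)\in P^\nu$. It exists because the slope homomorphism of $g$ is defined over $E$, hence is $G(E)$-conjugate to $\nu$. It is unique because $\Ad(x)\mathfrak p$ must be the part of slopes $\leq0$ for $\Ad(g)\sigma$.

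Choose an analytic section $s:\Omega\to K$, and define two maps $\Omega\times P(E)\to G(E)$ by
\[\alpha(x,b)=s(x)b,\qquad\beta(x,b)=s(x)\,b\,\sigma(s(x))^{-1}.\]
Then $\alpha$ is an isomorphism, and $\beta$ maps $\Omega\times P^\nu$ bijectively onto $\{\nu(g)=\nu\}$. Up to translations in $G(E)$, their differentials are
\[(A,A')\mapsto A+A'\qquad\text{and}\qquad(A,A')\mapsto A-\Ad(b)\sigma(A)+A',\]
where $A'\in\mathfrak p(E)$ and $A$ lies in a complement of $\mathfrak p(E)$. The ratio of the Jacobians is the absolute value of the determinant over $\QQ_p$ of $1-\Ad(b)\sigma$ on $(\mathfrak g/\mathfrak p)(E)$. For $b\in P^\nu$ it equals $1$, since the slopes are positive.

The image of $dg$ under $\alpha(x,b)\mapsto b$ is a right Haar measure on $P(E)$. Put $\phi_H(y)=\int_{N(E)}\phi(uy)\,du$ for $y\in H(E)$. Since $\phi\circ\alpha=\phi\circ\beta=\phi(b)$, we obtain, for one and the same Haar measure on $H(E)$,
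\[\int_{\nu(g)=\nu}\phi=\int_{\nu_H(y)=\nu}\phi_H,\qquad\int_{\conv\eta(g)=\nu}\phi=\int_{\conv_H\eta(y)=\nu}\phi_H.\]
For the second equality, note that $\conv\eta=\nu$ and $\conv_H\eta=\nu$ are the same condition. The image of $K\cap P(E)$ in $H(E)$ satisfies our assumptions, and $\phi_H$ is bi-invariant under it. So the induction hypothesis applies.

Now let $\nu$ be central. The elements $\nu(g)$ and $\conv\eta(g)$ have the same central projection, since both pair with a rational character $\chi$ of $G$ to give the valuation of $\chi(g)$. We integrate $\phi$ over the set where this projection is $\nu$, and subtract the identities already proved.
\end{proof}

For the group of section \ref{local}, we identify the Newton point of $t=\diag(t_1,\dots,t_n)$ with the path $i\mapsto\sum_\tau v((t_1\cdots t_i)_\tau)$. The antidominant elements are then the polygons. The Galois averages of the simple coroots are positive multiples of the indicator functions of $\{i\}$ in case (AL), and of $\{i,n-i\}$ otherwise. Thus $\nu(g)$ is the Newton polygon of $g\sigma$, and the two meanings of $\conv$ agree.

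\subsection{Framed crystals}

Let $R$ be a perfect $\FF_q$-algebra, $y\in\cM(R)$ and $M=\Lambda\otimes W(R)$. Let $M_y\subset M$ be the preimage of $\omega$. It is obtained from $pM$ by $e$ modifications along subbundles, so it is projective over $\cO\otimes W(R)$. The form $p^{-1}h$ is perfect on it.

Let $Y(R)$ be the set of pairs $(y,u)$, where $u:\sigma^*M_y\to M$ is an $\cO$-linear isomorphism carrying $p^{-1}h$ to $h$ up to a unit. Such a pair defines a Frobenius $F=b\sigma$ on $M$, by $F(x)=u(1\otimes px)$, and $VM=M_y$. Thus $Y=\prod_\pi Y_\pi$ is a torsor under $\cG(W(-))$ over $\cM^{perf}$. Let $Y_a$ be the induced torsor under $\cG(W_a(-))$. It is the perfection of a scheme of finite type.

Over an algebraically closed field, a $p$-divisible group is determined by its $p^a$-torsion, for some $a$ depending only on its height \cite{Va}. We fix such an $a$. The Newton strata $Y_a^\nu$ are then defined.

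Let $\widetilde X_a\to X^{perf}$ be the $\cG(W_{a+1}(-))$-torsor of trivialisations of the Dieudonn\'e module modulo $p^{a+1}$. If $g\equiv1$ modulo $p^{a+1}$, then $gb\sigma(g)^{-1}b^{-1}\equiv1$ modulo $p^a$. So there is a morphism $\psi:\widetilde X_a\to Y_{a,k}$, which preserves Hodge and Newton polygons.

\begin{lemm}\label{open}
The morphism $\psi$ is open.
\end{lemm}

\begin{proof}
Put $R=k[[t]]^{perf}$. Images of open sets are constructible. So it is enough to show that, for $\tilde x\in\widetilde X_a(k)$, every arc $\xi\in Y_a(R)$ centered at $\psi(\tilde x)$ lifts to an arc centered at $\tilde x$. We may replace $t$ by any $t^{p^j}$.

Let $A=W[[t]]$, with $\sigma(t)=t^p$, and map it to $W(R)$ by $t\mapsto[t]$. Then $W_a(R)=\bigcup_j(W/p^a)[[t^{1/p^j}]]$. Lift $\tilde x$ to a trivialisation over $W$, which gives $(y_0,u_0)\in Y(k)$. We may assume that $\xi$ lies over $y\in\cM(k[[t]])$. Define $M=\Lambda\otimes A$ and $M_y$ as above. By smoothness, $u_0$ lifts to a similitude $u':\sigma^*M_y\to M$ over $A$. Then $\xi=g\cdot(y,u')$ with $g\in\cG(W_a(R))$ and $g(0)=1$. After a further substitution $g\in\cG(A/p^a)$, and we lift it to $g\in\cG(A)$ with $g(0)=1$. Put $u=gu'$, and let $F=b\sigma$ be the associated Frobenius.

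In the polarised cases, $h(Fx,Fx')=p\kappa\,\sigma h(x,x')$ for a unit $\kappa$. Multiply $h$ by the constant unit which makes it equal to the form of $\tilde x$ at $t=0$, and by the convergent product $\prod_{j\geq0}\sigma^j(\kappa(0)/\kappa)$. We may then assume $\kappa=1$.

We construct the connection as in \cite[\S7]{Fa}. The Frobenius is horizontal for $\nabla=d+C$ if and only if
\[C=b\,\sigma^*(C)\,b^{-1}-db\,b^{-1}.\]
We have $b=u\,\sigma(J)$, where $J$ is the matrix of $p:M\to M_y$. Both $pb^{-1}$ and $pJ^{-1}$ are integral, and $\sigma^*dt=pt^{p-1}dt$. Hence $db\,b^{-1}$ is integral, and $C\mapsto b\sigma^*(C)b^{-1}$ is an integral, $t$-adically contracting operator. So there is a unique solution. By uniqueness, $\nabla$ is $\cO$-linear and $h$ is horizontal. It is topologically quasi-nilpotent, because $F$ and $V$ present $M/p$ as an extension of subquotients of $\sigma^*M/p$.

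Thus $M$ is a Dieudonn\'e crystal. By \cite[Main Theorem 1]{dJ}, the Dieudonn\'e functor over $k[[t]]$ is an equivalence. We get a deformation of each $G_\pi$, with its action and polarisation. Its Hodge filtration is that of $y$, since both have the kernel of $F$ modulo $p$ as Frobenius pullback. The theorem of Serre and Tate and algebraisation give a point of $X(k[[t]])$. With its trivialisation, it is the required lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $\FF_Q$ be a finite extension of $\FF_q$. Put $E=W(\FF_Q)[1/p]$ and $K=\cG(W(\FF_Q))$, and give $K$ volume $1$. The group $K$ is transitive on complete flags, self-dual in the polarised cases: one splits off lines or hyperbolic planes one at a time. So Proposition \ref{law} applies.

Let $\phi(b)$ be the number of points of $Y(\FF_Q)$ above $\cM_\gamma$ with Frobenius $b\sigma$. This function is $K$-bi-invariant with compact support. The points above a given $y$, if there are any, form one coset $Kb$, and $b^{-1}M=p^{-1}\sigma(M_y)$. Writing $b\in KtU(E)$ and intersecting with the span of $\Lambda_i$, we find $\eta(b)=\eta_y$. By smoothness, $Y_a(\FF_Q)$ is the quotient of $Y(\FF_Q)$ by the congruence subgroup of level $p^a$. Therefore
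\[\frac{\#Y_{a,\gamma}^\nu(\FF_Q)}{\#\cG(W_a(\FF_Q))}=\int_{\nu(b)=\nu}\phi=\int_{\conv\eta(b)=\nu}\phi\leq\#(\cM_\gamma\cap\cM^{[\nu]})(\FF_Q).\]
By the Lang-Weil estimates, the codimension of $Y_{a,\gamma}^\nu$ in $Y_{a,\gamma}$ is at least that of $\cM_\gamma\cap\cM^{[\nu]}$ in $\cM_\gamma$. Chains of generisations lift along the open morphism $\psi$. So the same lower bound holds for the codimension of $X_\gamma\cap X^\nu$ in $X_\gamma$. We conclude by Proposition \ref{hodge}.
\end{proof}

\section{The Newton stratification}

\subsection{Cases (AL), (AU) and (C)}

\begin{lemm}\label{smoothpaths}
Suppose $\pi$ is not in case (AR). Then $\cM_\pi^{[\nu]}$ is empty unless $\nu$ is admissible, and its codimension is at least $\ell(\nu)$.
\end{lemm}

\begin{proof}
The flag $(\Lambda_i)$ induces a complete flag in $\pi^{-1}\omega_\tau^{[j-1]}/\omega_\tau^{[j-1]}$, which is self-dual in case (C). Let $\eta_{\tau,j}(i)$ be the dimension of the intersection of its $i$-th step with $\omega_\tau^{[j]}/\omega_\tau^{[j-1]}$. Then $\eta_{y,\tau}=\sum_j\eta_{\tau,j}$. Prescribing $\eta_{\tau,j}$ defines a Schubert cell, of codimension
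\[\sum_{i=1}^{n-1}\big(\eta_{\tau,j}(i)-\max(0,i-n+d_{\tau,j})\big)\]
in the Grassmannian, and $\sum_{i\leq m}\eta_{\tau,j}(i)$ in the Lagrangian Grassmannian. Summing over $\tau$ and $j$, we see in cases (AL) and (C) that a non-empty locus $\{\eta_y=\eta\}$ has codimension
\begin{equation}\label{cell}
\sum_{i\in I}\frac{\eta(i)-\PR(i)}{s_i}.
\end{equation}

In case (AU), put $D_\tau=\eta_{y,\tau}-\PR_\tau$. The equality $\omega_{\bar\tau}=\omega_\tau^\perp$ gives $D_{\bar\tau}(i)=D_\tau(n-i)$. Only one embedding in each pair contributes to the codimension, which is thus $\frac12\sum_{i=1}^{n-1}(\eta(i)-\PR(i))$. This is again \eqref{cell}. Moreover $\eta(n/2)-\PR(n/2)$ is even when $n$ is even.

In all three cases $(i,\eta(i))$ is a lattice point for $i\in I$, and $\eta$ is symmetric in the polarised cases. So $\nu=\conv(\eta)$ is admissible. As $\eta\geq\nu$, the sum \eqref{cell} is at least $\ell(\nu)$.
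\end{proof}

\subsection{Case (AR)}

As $\omega_\tau=\omega_\tau^\perp$, the path $\eta_{y,\tau}$ is determined by its values for $i\leq m$. For $z\in\ZZ^m$, let $\cM_\tau(z)$ be the locus where these values are $ei/2-S_i(z)$. It corresponds to the lattices $\Lambda'\in t_zU\Lambda_\tau$.

\begin{lemm}\label{ARpaths}
In case (AR), $\cM_\pi^{[\nu]}$ is empty unless $\nu$ is admissible, and its codimension is at least $c(\nu)$.
\end{lemm}

\begin{proof}
Admissibility holds because $\eta_y\geq\PR$ is symmetric and takes integer values.

Fix $\tau$ and a finite field $\FF_Q$. On the unitary group of $\Lambda\otimes_\tau W(\FF_Q)[1/p]$, let $\phi(g)$ be the number of points of $\cM_\tau(\FF_Q)$ with $\Lambda'=g\Lambda_\tau$. This function is bi-invariant under the stabiliser $K$ of $\Lambda_\tau$, and
\[\#\cM_\tau(z)(\FF_Q)=\int_U\phi(t_zu)\,du.\]
The modulus of $\Ad(t_z)$ on $U$ is $Q^{-2\rho(z)}$, where
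\[\rho(z)=\sum_{i\leq m}\Big(\frac{n+1}2-i\Big)z_i=\sum_{i<m}S_i(z)+\Big(\frac{n+1}2-m\Big)S_m(z).\]
So $Q^{-\rho(z)}\#\cM_\tau(z)(\FF_Q)$ is the Satake transform of $\phi$. It is invariant under the Weyl group, that is, under signed permutations of $z$. Indeed, the proof by orbital integrals in \cite[\S4.2]{Car} uses only the decomposition $G=KB$.

Suppose $\cM_\tau(z)\neq\emptyset$. Let $z^+$ and $\lambda$ be the decreasing rearrangements of $(|z_i|)$ and of $(\max(z_i,0))$. By the symmetry, $\cM_\tau(z^+)\neq\emptyset$. Hence
\[S_i(z)\leq S_i(\lambda)\leq S_i(z^+)\leq S_i(\mu_\tau).\]
The symmetry also shows that the codimension of $\cM_\tau(z)$ is at least $\rho(z^+)-\rho(z)$. Since $S_m(z^+)-S_m(z)=2(S_m(\lambda)-S_m(z))$, this is at least $\sum_{i\leq m}(S_i(\lambda)-S_i(z))$.

Now take a non-empty product $\prod_\tau\cM_\tau(z_\tau)$ whose path $\eta$ has convex hull $\nu$. The partitions $\lambda_\tau$ just constructed define a Hodge type $\gamma$ with $|\gamma|\leq\eta$. As $|\gamma|$ is convex, $|\gamma|\leq\nu$. The codimension of the product is at least
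\[\sum_{i\leq m}\big(\eta(i)-|\gamma|(i)\big)\geq\ell(\nu)-\ell(|\gamma|)\geq c(\nu).\qedhere\]
\end{proof}

Proposition \ref{bound} and the last two lemmas give the following.

\begin{cor}\label{upper}
If $X^\nu\neq\emptyset$, then $\nu$ is admissible and $\dim X^\nu\leq\dim X-c(\nu)$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion is Proposition \ref{hodge}. Outside case (AR), the second follows from Corollary \ref{upper}. In case (AR), by Proposition \ref{bound}, it is enough to prove this claim: at each generic point of $\cM_{\tau,\gamma_\tau}$, the vector $z$ is either $\lambda=\lambda_\tau$, or $(\lambda_1,\dots,\lambda_{m-1},\lambda_m-1)$ with $\lambda_m>0$. Indeed, $\eta_y$ is then convex and agrees with $|\gamma|$ away from $n/2$, provided the second possibility arises only for even $n$.

The isometry group of $\Lambda_\tau$ has two components, distinguished by the determinant modulo $\pi$. Each irreducible component of $\cM_{\tau,\gamma_\tau}$ is stable under the neutral one, so it maps onto a component of the orbit of $t_\lambda\Lambda_\tau$. We have $\eta_{y,\tau}\geq\gamma_\tau$ everywhere, with equality at $t_\lambda\Lambda_\tau$. By semicontinuity, $z=\lambda$ generically on the component of this lattice.

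If $n$ is odd or $\lambda_m=0$, this lattice is fixed by a reflection, and the orbit is irreducible. Otherwise the second component contains $gt_\lambda\Lambda_\tau$, where $g$ is the isometry
\[e_m\mapsto e_{m+1},\qquad e_{m+1}\mapsto e_m-\pi e_{m+1}\]
fixing the other basis vectors. As $e_m=ge_{m+1}+\pi ge_m$, that lattice has $z=(\lambda_1,\dots,\lambda_{m-1},\lambda_m-1)$. Semicontinuity gives the claim.
\end{proof}

\subsection{Closure relations}

We use Yang's refinement \cite[Theorem 1.1]{Ya} of the purity theorem of de Jong and Oort \cite{dJO}. It says that, for an $F$-crystal on an irreducible variety and a vertex $P$ of its generic Newton polygon, the locus where the polygon passes strictly above $P$ is empty or pure of codimension one.

Write $\Newt^\circ$ for the tuple of Newton polygons at the primes outside case (AR).

\begin{prop}\label{closure}
Let $x\in X$, and let $\nu\leq\Newt^\circ(x)$ be admissible. Then $x$ lies on an irreducible closed subset of codimension $\ell(\nu)$ on which $\Newt^\circ=\nu$ generically.
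\end{prop}

\begin{proof}
Consider the irreducible closed subsets $Z\ni x$ whose generic value $\nu'$ of $\Newt^\circ$ satisfies $\nu'\leq\nu$, and whose codimension is $\ell(\nu')$. By Corollary \ref{upper}, any irreducible component through $x$ is one of them, with $\nu'=\PR$.

Suppose $\nu'\neq\nu$. By convexity and symmetry, $\nu'$ has a vertex $P\in R(\nu)$. The polygon of $x$ passes strictly above $P$. By purity there is an irreducible divisor $Z'\subset Z$ through $x$, whose generic polygon $\nu''$ satisfies $R(\nu'')\supset R(\nu')\cup\{P\}$. By Corollary \ref{upper}, $\ell(\nu'')\leq\ell(\nu')+1$. Hence
\[R(\nu'')=R(\nu')\cup\{P\}\subset R(\nu).\]
So $Z'$ is again a subset of the kind considered. We continue until we reach $\nu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
In Theorem \ref{A} we have $\Newt^\circ=\Newt$. Only admissible polygons occur, by Corollary \ref{upper}. Proposition \ref{closure} applied to a basic point shows that they all occur. Applied to the points of $X^\nu$, it shows, with Corollary \ref{upper}, that $X^\nu$ is pure of codimension $\ell(\nu)$. Applied to all points, it gives the closure relations, by semicontinuity.

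In Theorem \ref{B}, we have just proved $(4)\Rightarrow(3)$. Taking $\nu=\PR$ gives $(3)\Rightarrow(1)$. The inequalities $\Newt\geq\Hdg\geq\PR$ give $(1)\Rightarrow(2)$, and Proposition \ref{notdense} is $(2)\Rightarrow(4)$.
\end{proof}

\subsection{Dimension of the strata}

Let $\pi$ be in case (AR), and let $\nu$ be admissible, with $r$ slopes smaller than $ef/2$. The function $\hat\nu(i)=efi/2-\nu(i)$ is concave and non-decreasing on $\{0,\dots,m\}$. It is constant and integral from $r$ on.

\begin{lemm}\label{weights}
Let $(\lambda_\tau)$ be a Hodge type attaining the maximum in the definition of $c(\nu)$. There are vectors $z_\tau\in\ZZ_{\geq0}^m$, vanishing after the index $r$, such that the decreasing rearrangement of $z_\tau$ is dominated by $\lambda_\tau$ and $\sum_\tau S_i(z_\tau)=\lfloor\hat\nu(i)\rfloor$ for all $i$.
\end{lemm}

\begin{proof}
Put $\lambda=\sum_\tau\lambda_\tau$, so that $S_i(\lambda)\geq\hat\nu(i)$. Equality holds for $i=m$. Otherwise, let $j$ be the last index with $\lambda_j>0$. Lowering a non-zero $\lambda_{\tau,j}$ by one would give a higher Hodge type which is still below $\nu$.

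Define $z\in\ZZ^m$ by $S_i(z)=\lfloor\hat\nu(i)\rfloor$. By concavity, $z_j\leq z_i+1$ for $i<j$. So we can sort $z$ by exchanging consecutive entries with $z_{i+1}=z_i+1$, and these exchanges preserve that property. Such an exchange raises $S_i(z)$ by one. It preserves the bound $S_i(z)\leq S_i(\lambda)$, because before the exchange
\[2S_i(\lambda)\geq S_{i-1}(\lambda)+S_{i+1}(\lambda)\geq S_{i-1}(z)+S_{i+1}(z)=2S_i(z)+1.\]
Thus $z$ is a weight of the representation $V_\lambda$ of $\GL_m(\mathbb C)$, hence of $\bigotimes_\tau V_{\lambda_\tau}$. Write $z$ as a sum of weights $z_\tau$ of the factors. Their entries are non-negative, so they vanish wherever those of $z$ do.
\end{proof}

Divide $\{1,\dots,r\}$ into blocks according to the slopes of $\nu$. Let $w_\tau$ be the identity, except for one $\tau$, for which it permutes each block cyclically. Let $M(\nu)$ be the orthogonal sum of hyperbolic planes over the rings $\cO_\tau$, with bases $u_{\tau,i},u'_{\tau,i}$ for $i\leq r$, and put
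\begin{equation}\label{monomial}
Fu_{\tau,i}=\theta\,\pi^{-z_{\tau,i}}u_{\sigma\tau,w_\tau(i)},\qquad Fu'_{\tau,i}=\theta\,\bar\pi^{z_{\tau,i}}u'_{\sigma\tau,w_\tau(i)}.
\end{equation}
This is a polarised Dieudonn\'e module, as $0\leq z_{\tau,i}\leq e/2$. Since $\hat\nu$ is integral at its vertices, the slopes of $M(\nu)$ are those of $\nu$ other than $ef/2$.

Let $M_0$ be a lattice of rank $n-2r$ as in Lemma \ref{isoclinic}. Then $M(\nu)\oplus M_0$ has Newton polygon $\nu$. Its Hodge type $\gamma$ lies above that of $(\lambda_\tau)$, so $\ell(\nu)-\ell(|\gamma|)\leq c(\nu)$. It admits a Pappas-Rapoport datum, because $\gamma_\tau\geq\PR_\tau$.

\begin{prop}\label{dimension}
If $X^\nu\neq\emptyset$, then $\dim X^\nu=\dim X-c(\nu)$.
\end{prop}

\begin{proof}
Let $x\in X^\nu(k)$. At a prime in case (AR), write its isocrystal as $D_-\oplus D'\oplus D_+$, according as the slopes are less than, equal to or greater than $ef/2$. The summands $D_\pm$ are isotropic and dual to each other, and $D'$ is orthogonal to both. By the Dieudonn\'e-Manin classification applied to $D_-$, there is an isometry of isocrystals $D_-\oplus D_+\simeq M(\nu)[1/p]$. Choose $M_0\subset D'$. By Lemma \ref{isog} we get a point $x'\in X_\gamma\cap X^\nu$, with $\gamma$ as above at each prime in case (AR).

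Let $Z$ be an irreducible component of $X_\gamma$ through $x'$. It has dimension $\dim X$. Its generic polygon $\nu'$ lies above $|\gamma|$, so $\ell(\nu)-\ell(\nu')\leq c(\nu)$. If $\nu'\neq\nu$, purity gives a divisor of $Z$ through $x'$ whose generic polygon has a larger value of $\ell$. After at most $c(\nu)$ such steps the generic polygon is $\nu$. Hence $\dim X^\nu\geq\dim X-c(\nu)$, and Corollary \ref{upper} gives equality.
\end{proof}

\subsection{Non-emptiness}

Let $\pi$ be in case (AR) with $n$ even. Given a polarised isocrystal, choose a basis in which $h$ is the standard form, and write $F=b\sigma$. Each component of $\det(b)/p^{n/2}$ has norm $1$, so it is congruent to $\pm1$ modulo $\pi$. Let $\varepsilon_\pi$ be the product of these signs over $\tau$. It does not depend on the basis. It is multiplicative in orthogonal sums, and locally constant in families. We need two more properties.

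First, if the Newton polygon $\nu$ has a vertex at $n/2$, then
\begin{equation}\label{parity}
\varepsilon_\pi=(-1)^{\nu(n/2)}.
\end{equation}
Indeed, in a basis adapted to $D_-\oplus D_+$ we have $\det(b)/p^{n/2}=\det(b_-)/\overline{\det(b_-)}$, and $\sum_\tau v(\det b_{-,\tau})=\nu(n/2)$.

Second, $\varepsilon_\pi$ classifies the isoclinic objects of each even rank $>0$. By Lemma \ref{isoclinic} there are at most two of them, since there are two hermitian spaces over $L$ of that rank. Both signs occur, as one sees by composing $\theta\sigma$ with a reflection at one $\tau$. In odd rank the two hermitian spaces differ by scaling $h$ by a unit, which does not change the self-dual lattices.

\begin{prop}\label{nonempty}
Let $\varepsilon$ be the family of signs of a basic point $x_0$, and $X^\varepsilon\subset X$ the open and closed locus with these signs. An admissible $\nu$ occurs on $X^\varepsilon$ if and only if \eqref{parity} holds at every prime in case (AR) where $n$ is even and $\nu_\pi$ has a vertex at $n/2$.
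\end{prop}

\begin{proof}
We have seen that the condition is necessary. Assume it holds, and let $\pi$ be in case (AR). If $n$ is even, we can arrange that $M(\nu)\oplus M_0$ has sign $\varepsilon_\pi$. This is done by the choice of $M_0$ if $2r<n$, and follows from \eqref{parity} if $2r=n$.

In each block choose $(\tau,i)$ with $a=z_{\tau,i}>0$. In \eqref{monomial}, replace the corresponding matrix $\diag(\pi^{-a},\bar\pi^a)$ by $g_a([t])$, as defined in \eqref{ga}. This gives a polarised Dieudonn\'e module over $k[[t]]^{perf}$.

Consider a block of length $l$, and let $s>0$ be the sum of all its exponents $z_{\tau,i}$. The operator $\Phi=(\theta^{-1}F)^{fl}$ preserves the chosen plane, and $u'$ is a cyclic vector for it. We have
\[\Phi^2u'=\alpha\,\Phi u'+\beta u',\]
where $\beta$ is a unit, $v(\alpha)=-s$ if $t\neq0$, and $\alpha=0$ if $t=0$. So $\Phi$ has slopes $\pm s$ generically, as in \eqref{monomial}, and slope $0$ at $t=0$. Thus the generic Newton polygon of the family is $\nu_\pi$, and its special fiber is isoclinic. The generic Hodge type is unchanged. So a Pappas-Rapoport datum exists after a finite extension of the base, and it extends to $t=0$ by properness. We obtain an isoclinic point $\xi_\pi$ in the closure of $Y_\pi^{\nu_\pi}$, with sign $\varepsilon_\pi$ if $n$ is even.

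The isocrystal of $\xi_\pi$ is that of $x_0$, up to scaling $h$ by a unit. By Lemma \ref{isog}, there is a basic point $x_1\in X^\varepsilon$ with a trivialisation whose image $\xi\in Y_a$ has the components $\xi_\pi$ at the primes in case (AR). At the other primes, the component of $\xi$ lies in the closure of the stratum $\nu_\pi$, by Proposition \ref{closure}. As $Y_a$ is a product, $\xi\in\overline{Y_a^\nu}$. By Lemma \ref{open}, $x_1\in\overline{X^\nu}$.
\end{proof}

Theorem \ref{D} follows from Corollary \ref{upper}, Propositions \ref{dimension} and \ref{nonempty}, and Lemma \ref{basic}.

\appendix

\section{Two examples in case (AR)}

We take an imaginary quadratic field in which the odd prime $p$ ramifies, so that $e=2$ and $f=1$.

\subsection{The case of $U(1,n-1)$}

Here $\dim X=n-1$, and the only Hodge types are $\PR$ and the straight line. The other admissible polygons, together with $\PR=\nu_1$, are the $\nu_r$ for $1\leq r\leq n/2$. They have $r$ slopes equal to $1-1/r$, $r$ slopes equal to $1+1/r$, and the remaining slopes equal to $1$. We have $c(\nu_r)=r-1$. So $X^{\nu_r}$ has dimension $n-r$ when it is non-empty, which is always the case if $2r<n$. The supersingular locus has dimension $n-1$.

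\subsection{The case of $U(2,2)$}

Here $\dim X=4$. Let $\varepsilon$ be the sign of a basic point. There are four admissible polygons:
\[\begin{array}{c|c|c|c}
\text{slopes of }\nu&\ell(\nu)&\dim X^\nu&\text{occurs on }X^\varepsilon\\\hline
0,0,2,2&0&4&\text{if }\varepsilon=1\\
0,1,1,2&1&4&\text{always}\\
\frac12,\frac12,\frac32,\frac32&2&3&\text{if }\varepsilon=-1\\
1,1,1,1&3&4&\text{always}
\end{array}\]
The proof of Proposition \ref{hodge} can start from any basic point, so the generalised Rapoport locus meets $X^\varepsilon$. If $\varepsilon=-1$, it has no $\mu$-ordinary point there. This is the exception at $i=n/2$ in Theorem \ref{C}.

\end{document}
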